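\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ex}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\Cc}{C^{\infty}_{c}}

\title[Morita rigidity of convolution algebras]
{Morita rigidity of convolution algebras of effective \'etale Lie groupoids}
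\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two Hausdorff effective \'etale Lie groupoids are Morita
equivalent if, and only if, their smooth convolution algebras are Morita
equivalent as abstract algebras. No topology, involution, coproduct or
distinguished commutative subalgebra is needed. Every equivalence bimodule
comes from a line bundle over an equivalence of the groupoids. In particular,
the smooth convolution algebra of a foliation with Hausdorff holonomy groupoid
determines the space of leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold. The algebra $\Cc(M)$ of smooth functions with
compact support determines $M$: the points of $M$ are the characters of this
algebra, and any isomorphism $\Cc(N)\to\Cc(M)$ comes from a diffeomorphism.
For the space of leaves of a foliation, Connes replaced the algebra of
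functions by the convolution algebra of the holonomy groupoid~\cite{Con82}.
Over a complete transversal this groupoid is an effective \'etale Lie
groupoid, and the space of leaves is understood as its Morita equivalence
class. Morita equivalent \'etale Lie groupoids have Morita equivalent
convolution algebras~\cite{Mrc99}. The converse problem asks whether the space
of leaves can be recovered from its algebra, as a manifold can.

The general reconstruction theorems known to us all require additional data:
a Cartan subalgebra~\cite{Ren08}, a coproduct over the subalgebra of functions
on the base~\cite{KaMr08,Mrc07}, or an $L^p$-operator norm with
$p\neq 2$~\cite{CGT24}. Without such data, the answer is known for special
families. Effective orbifolds are determined by their invariant
functions~\cite{Wat17}, and for irrational rotations ordered $K$-theory
suffices~\cite{Rie81}. For the $C^*$-completions the answer is negative, since
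all uniquely ergodic minimal diffeomorphisms of the spheres $S^3,S^5,\ldots$
have isomorphic crossed products~\cite{Phi03,ToWi13}. Examples of this kind
led Phillips to pose the isomorphism problem for smooth crossed
products~\cite{Phi03}.

We solve the converse problem for all Hausdorff effective \'etale Lie
groupoids $\GG$ and $\HH$, with no condition on their orbits or isotropy
groups. In Theorem~\ref{main} we show that any bimodule which gives a Morita
equivalence between the abstract algebras $\Cc(\GG)$ and $\Cc(\HH)$ is the
space
\[ \Cc(Z,\cL) \]
of sections of an equivariant line bundle $\cL$ over a Morita equivalence $Z$
between $\GG$ and $\HH$. In Theorem~\ref{foliation} we deduce that the
convolution algebra of the full holonomy groupoid of a foliation also
determines the space of leaves. We do not treat non-Hausdorff groupoids, nor
the Fr\'echet completions considered in~\cite{Phi03}.

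Our starting point is an idea of Kali\v{s}nik and Mr\v{c}un~\cite{KaMr21}.
They represent a crossed product by germs of bisections by smooth families of
distributions with finite support. To compute the kernel, they work first on
the dense set where the bisections do not collide, and then pass to the limit.
In Section~\ref{Rec} we show that an abstract equivalence bimodule also gives
such families, and that it localizes to equivalences between crossed products
by groups of germs. In Section~\ref{Cross} we find that, generically, these
equivalences split into Dirac measures. Passing to the limit is the main
difficulty, because the bisections which carry these measures are not given
and have to be proved smooth. The tools for this are developed in
Section~\ref{Fam}. One is a smooth version of the Motzkin-Taussky
theorem~\cite{MoTa55}, whose proof adapts the function-theoretic argument
in~\cite[Chapter~II]{Kat66}. The other rests on a theorem of
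Joris~\cite{Jor82}, and our use of it is modelled on the results of Traverso
and Swan about line bundles over seminormal rings~\cite{Swa80,Tra70}.

\section{Preliminaries}

All manifolds, including the manifolds of arrows of Lie groupoids, are assumed
to be Hausdorff and second countable. Functions take complex values. Algebras,
homomorphisms and bimodules are defined over $\CC$.

\subsection{Effective \'etale Lie groupoids}\label{groupoids}
Any arrow $g:x\to x'$ of an \'etale Lie groupoid $\GG$ over $M$ determines a
germ of a diffeomorphism $(M,x)\to(M,x')$. The groupoid is {\em effective\/}
if distinct arrows give distinct germs, and we then identify the arrows with
their germs. Two distinct arrows with the same source lie in disjoint open
bisections. In an effective groupoid they therefore have representatives which
agree only on a nowhere dense set.

Let $\HH$ be another \'etale Lie groupoid, over $N$. A {\em Morita
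equivalence\/} between $\GG$ and $\HH$ is a manifold $Z$ with surjective local
diffeomorphisms $Z\to M$ and $Z\to N$, a right $\GG$-action along the first
map and a commuting left $\HH$-action along the second. One requires that
$\HH$ acts freely and transitively on each fiber of $Z\to M$, and $\GG$ on
each fiber of $Z\to N$. See~\cite{MoMrc03,Mrc99} for details.

\subsection{Convolution algebras}\label{algebras}
The convolution algebra $A=\Cc(\GG)$ has the product
\[ (aa')(g)=\sum_{g=hk}a(h)\,a'(k). \]
All $A$-modules are assumed to be locally unital, which means that each
element is fixed by some function in $\Cc(M)\subset A$. They are then also
$\Ci(M)$-modules.

A {\em Morita equivalence\/} $(P,Q)$ between algebras $A$ and $B$ consists of
a $B$-$A$-bimodule $P$, an $A$-$B$-bimodule $Q$ and surjective bimodule maps
$Q\otimes_B P\to A$ and $P\otimes_A Q\to B$. These maps are written as
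products, and they satisfy $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$. A Morita
equivalence $Z$ between $\GG$ and $\HH$ gives a Morita equivalence between
$\Cc(\GG)$ and $\Cc(\HH)$ with $P=\Cc(Z)$~\cite{Mrc99}. A line bundle $\cL$
over $Z$ is {\em equivariant\/} if it is equipped with commuting lifts of both
actions. Its smooth sections with compact support form a bimodule
$\Cc(Z,\cL)$.

We fix a closed embedding $u=(u_1,\ldots,u_m):N\to\RR^m$. Let $v$ be an
element of a $\Ci(N)$-module such that $\CC[u]v$ has finite dimension. Then
$\chi_j(u_j)v=0$ for some non-zero polynomials $\chi_j$. Their roots may be
taken real, because $u_j-c$ is invertible for $c\notin\RR$. By Hadamard's
lemma, any smooth function on $\RR^m$ is congruent to a polynomial modulo the
functions $\chi_j(u_j)$. Hence
\begin{equation}\label{hadamard}
\Ci(N)v=\CC[u]v,
\end{equation}
and the components of the map $f\mapsto fv$ are distributions with finite
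support. In the same way, if $v\neq 0$ and $u_jv=c_jv$ for all $j$, then $c$
is a point of $N$ and $fv=f(c)v$ for all $f\in\Ci(N)$.

\subsection{Locally finite endomorphisms}\label{locfin}
Let $F$ be a free module over a commutative ring $R$, with a chosen basis. For
a finite subset $S$ of the basis we write $R^S$ for its span. The
{\em compression\/} of an endomorphism $Y$ to $S$ is the $S\times S$ block of
its matrix. We call $Y$ {\em locally finite\/} if for each $e\in F$ there is
an $S$ with $Y^ke\in R^S$ for all $k\geq 0$. The characteristic polynomial
$\chi$ of the compression then satisfies $\chi(Y)e=0$.

Suppose that $R$ is a henselian local ring with algebraically closed residue
field $\kappa$. Any monic polynomial over $R$ is a product of pairwise
comaximal monic factors which reduce to powers of linear polynomials. A
locally finite $Y$ therefore splits $F$ into invariant summands $F^\eta$,
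$\eta\in\kappa$, which reduce to the generalized eigenspaces. The
corresponding {\em Hensel projections\/} act on each vector as polynomials in
$Y$. This applies to any valuation ring $V$ of an algebraically closed field,
and also to $V[[t]]$.

We shall also use the fact that projective modules over a local ring are
free~\cite{Kap58}.

\subsection{Points of the algebra of smooth germs}\label{points}
A {\em point\/} of a commutative unital algebra $R$ is a unital homomorphism
$\xi:R\to K$ into an algebraically closed field $K\supset\CC$. For an
$R$-module $F$ we put $F(\xi)=F\otimes_R K$, and we write $e(\xi)$ and
$Y(\xi)$ for the values of elements and endomorphisms. If $R$ is reduced, an
element of a free module is determined by its values. Two points with the same
kernel become equal when their fields are embedded into a common larger one.

A valuation ring $V$ of $K$ which contains $\xi(R)$ has an algebraically
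closed residue field $\kappa$. We call the induced point $\bar\xi:R\to\kappa$
a {\em specialization\/} of $\xi$. Any prime ideal which contains $\ker\xi$ is
the kernel of a specialization, and the intersection of all such rings $V$ is
the integral closure of $\xi(R)$ in $K$. We refer to~\cite{BGR84,EnPr05} for
standard facts on valued fields and Tate algebras.

Let $\cO=\cO_n$ be the algebra of germs of smooth functions at $0\in\RR^n$,
with maximal ideal $\fm$. It is reduced, and it is henselian by the implicit
function theorem. Evaluation at the origin is a point of $\cO$, denoted by
$0$. Given a point $\xi:\cO\to K$, we say that $\mu\in K$ is {\em close to\/}
$\ell\in\CC$ if it is a root of a monic polynomial over $\cO$ which is
congruent modulo $\fm$ to a power of $X-\ell$. An element of $K$ is close to
at most one complex number.

Joris proved that a function $\RR\to\RR$ is smooth if its square and its cube
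are smooth~\cite{Jor82}. By Boman's theorem~\cite{Bom67}, this holds on open
subsets of $\RR^n$. It also holds for a complex function $a$. Indeed, $|a|^2$
is then smooth, hence so are all $a^i\bar a^j$ with $i+j\geq 4$, and two more
applications of the real case show that the real and imaginary parts of $a$
are smooth. It follows that for any $b,c\in\cO$ with $b^3=c^2$ there exists
$a\in\cO$ with $a^2=b$ and $a^3=c$.

An integral extension $R\subset\tilde R$ is {\em subintegral\/} if it induces
a bijection of prime spectra and isomorphisms of all residue fields. If it is
proper, there exists $a\in\tilde R\setminus R$ with
$a^2,a^3\in R$~\cite[Section~2]{Swa80}. An element of a reduced ring is
determined by its square and its cube, so $\cO$ has no proper reduced
subintegral extension.

\section{Families of measures with finite support}\label{Fam}

The matrix
$\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)$
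is diagonalizable at each point of $\RR^2$, although its eigenvalues are not
smooth. The defect is visible at the points of $\cO_2$ with
$x_1^2+x_2^2=0\neq x_1$, where the matrix is non-zero and nilpotent. In this
section we show how to obtain smooth decompositions from information at all
the points of $\cO$.

\subsection{Regular families}
Fix an integer $r$. By a {\em measure\/} on a field $K$ we mean a function
$m:K\to K^r$ whose support has at most $r$ elements. For $D\subset K$ we write
$m(D)=\sum_{\mu\in D}m(\mu)$. Suppose that a measure $m_\xi$ on $K$ is given
for each point $\xi:\cO\to K$. We call this family {\em regular\/} if the
following conditions hold.
\begin{enumerate}
\item[(a)] It commutes with extensions of the field $K$.
\item[(b)] If the kernels of points $\xi_i$ are minimal primes, then the
measure at any ultraproduct of these points is the ultraproduct of the
functions $m_{\xi_i}$.
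\item[(c)] Any valuation ring $V\supset\xi(\cO)$ of $K$ contains the support
of $m_\xi$.
\item[(d)] For any such $V$ and any residue class $D\subset V$, with residue
$\bar\mu\in\kappa$, the vector $m_\xi(D)$ lies in $V^r$ and reduces to
$m_{\bar\xi}(\bar\mu)$.
\end{enumerate}

\begin{prop}\label{descent}
Let $(m_\xi)$ be a regular family. There is a finite subset of $\CC$ such that
each element of the support of each $m_\xi$ is close to a member of this
subset. For any $\ell\in\CC$ there exists $e_\ell\in\cO^r$ such that
\[ e_\ell(\xi)=m_\xi(\{\mu\in K\,;\,\mu\text{ is close to }\ell\}) \]
for all points $\xi$.
\end{prop}

\begin{proof}
(i) For each minimal prime of $\cO$ choose a point $\xi_i:\cO\to K_i$ with
this kernel. Then $\cO$ is a subring of $\Pi=\prod_iK_i$. The primes of $\Pi$
are the kernels of the maps onto the ultraproducts $K_\omega$. Write
$\xi_\omega:\cO\to K_\omega$ for the induced points.

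Suppose that the image of $c\in\Pi$ in each $K_\omega$ lies in every valuation
ring which contains $\xi_\omega(\cO)$. Then the multiplicative set of all
$\psi(c)$, with $\psi\in\cO[X]$ monic, meets every prime of $\Pi$. It
therefore contains $0$, so $c$ is integral over $\cO$.

(ii) Choose $\mu_1,\ldots,\mu_r\in\Pi$ whose $i$-th components list the
support of $m_{\xi_i}$, completed by zeros. By (b), (c) and (i) these elements
are integral over $\cO$. Hence one monic $\psi\in\cO[X]$ vanishes on the
supports of all $m_{\xi_i}$. Any point has the same kernel as a specialization
of some $\xi_i$. By (a), (c) and (d), the polynomial $\psi$ thus vanishes on
the support of every $m_\xi$.

Write $\psi=\prod_\ell\psi_\ell$, where $\psi_\ell$ is monic and reduces to a
power of $X-\ell$. This proves the first assertion. Now fix $\ell$, and let
$c(\xi)$ be the $m_\xi$-measure of the set of roots of $\psi_\ell$. The
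assignment $\xi\mapsto c(\xi)$ commutes with field extensions and with the
ultraproducts in (b). As the factors of $\psi$ are comaximal, (c) and (d) show
that $c(\xi)$ lies in $V^r$ and reduces to $c(\bar\xi)$, for any
$V\supset\xi(\cO)$.

(iii) Let $\tilde\cO\subset\Pi$ be generated over $\cO$ by the components of
$c=(c(\xi_i))_i\in\Pi^r$. It is integral over $\cO$ by (i). Let $\sigma$ be a
point of $\tilde\cO$. Its kernel contains a minimal prime, and any minimal
prime of $\tilde\cO$ is the contraction of a prime of $\Pi$. Thus $\sigma$ has
the same kernel as a specialization of some point $\tilde\cO\to K_\omega$.
By (ii) we obtain
\[ \sigma(c)=c(\sigma|_{\cO}). \]
A point of $\tilde\cO$ is therefore determined by its restriction to $\cO$.
In characteristic zero this implies that $\tilde\cO$ is subintegral over
$\cO$. Hence $\tilde\cO=\cO$, and we take $e_\ell=c$.
\end{proof}

\subsection{Separation of eigenvalues by their slopes}
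Let $\partial$ be one of the partial derivatives on $\RR^n$. If $Y$ is an
endomorphism of a free $\cO$-module with a chosen basis, we define
$\partial Y$ by differentiating the matrix entries.

\begin{prop}\label{split}
Let $Y$ be a locally finite endomorphism of a free $\cO$-module $F$. Suppose
that $Y(0)=0$ and that $Y(\xi)$ is diagonalizable for every point $\xi$ of
$\cO$. Then
\[ F=\bigoplus_{\ell\in\CC}F_\ell, \]
where $F_\ell(0)$ is the generalized $\ell$-eigenspace of $(\partial Y)(0)$.
The projections onto the summands commute with every endomorphism which
commutes with $Y$.
\end{prop}

\begin{proof}
(i) Any point $\xi:\cO\to K$ gives the Taylor homomorphism
\[ \cO\to K[[t]],\qquad f\mapsto\sum_{k}\xi(\partial^kf)\,t^k/k!\,. \]
Let $F^\eta$ be the Hensel summands of $F\otimes K[[t]]$. Since $Y(\xi)$ is
diagonalizable, there is an endomorphism $U$ which preserves these summands
and satisfies $Y=\eta+tU$ on $F^\eta$. Let $J(\xi)\in\End(F(\xi))$ be the
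value of $U$ at $t=0$. It commutes with the value of any endomorphism which
commutes with $Y$.

Write $\Theta_\eta$ for the eigenprojections of $Y(\xi)$. For $w\in F^\eta$,
differentiate $Yw=\eta w+tUw$ at $t=0$ and apply $\Theta_\eta$. This gives
\begin{equation}\label{slope}
J(\xi)=\sum_\eta\Theta_\eta\,(\partial Y)(\xi)\,\Theta_\eta .
\end{equation}
In particular we have $J(0)=(\partial Y)(0)$.

Fix $e\in F$ and choose $S$ with $\cO[Y]e\subset\cO^S$. The saturation of
$K[[t]][Y]e$ lies in $K[[t]]^S$ and is invariant under $U$. Hence
$J(\xi)^ke(\xi)\in K^S$ for all $k$. Let $m_\xi(\mu)\in K^S$ be the component
of $e(\xi)$ in the generalized $\mu$-eigenspace of $J(\xi)$. It can be
computed from the compression of $J(\xi)$ to $S$. We shall prove that this
family is regular.

Choose a monic $\chi\in\cO[X]$ such that $\chi(Y)$ annihilates $\cO^S$ and
$(\partial Y)\cO[Y]\cO^S$. On $K^S$ we may replace each $\Theta_\eta$ in
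\eqref{slope} by a Lagrange interpolation polynomial in $Y(\xi)$, formed with
the distinct roots of $\chi$ in $K$. Thus $m_\xi$ is defined by a first order
formula in the values of finitely many elements of $\cO$. This gives (a), and
(b) follows from \L o\'s's theorem.

(ii) Let $V\supset\xi(\cO)$ be a valuation ring in which distinct roots of
$\chi$ have distinct residues. The interpolation polynomials are then defined
over $V$. The compression of $J(\xi)$ therefore has entries in $V$ and reduces
to the compression of $J(\bar\xi)$. Its Hensel projections give (d).

(iii) Next we prove (c) and (d) when $V$ has rank one. By (a) we may assume
that $K$ is complete. The Taylor homomorphism takes values in $V[[t]]$. Let
$\Theta$ be a Hensel projection of $Y$ on $F\otimes V[[t]]$, and let
$\eta\in V$ lift the corresponding element of $\kappa$. By linearity it is
enough to treat the value at $t=0$ of $e'=\Theta e\in V[[t]]^S$. Write
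$\bar e\in\kappa^S$ for the reduction of this value.

Let $T(t)$ be the compression of $(Y-\eta)\Theta$ to $S$, so that
$T^ke'=(Y-\eta)^ke'$. The matrix $T(0)$ reduces to zero, because $Y(\bar\xi)$
is diagonalizable. Let $C$ be the reduction of $T'(0)$. If we reduce the last
equality to $\kappa[[t]]$, divide by $t^k$ and put $t=0$, we obtain
\begin{equation}\label{reduction}
C^k\bar e=J(\bar\xi)^k\bar e,\qquad k\geq 0.
\end{equation}

Choose $\pi\in V$ with $|T(0)|<|\pi|<1$ and substitute $t=\pi\tau$. This maps
$V[[t]]$ into the unit ball $V\langle\tau\rangle$ of the Tate algebra
$\cT=K\langle\tau\rangle$. The matrix $T_\pi=T(\pi\tau)/\pi$ has entries in
$V\langle\tau\rangle$ and reduces to $\tau C$, while $e'$ reduces to the
constant $\bar e$. The ring $\cT$ is a principal ideal domain whose maximal
ideals are $(\tau-a)$, $a\in V$. Hence the saturation $W$ of $\cT[Y]e'$ is a
direct summand of $\cT^S$, and $T_\pi=(Y-\eta)/\pi$ on $W$.

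Let $\Omega$ be a splitting field of the characteristic polynomial of $T_\pi$
over the fraction field of $\cT$. The derivation $d/d\tau$ extends uniquely to
$\Omega$. Let $z_1,\ldots,z_d\in\Omega$ be the eigenvalues of $T_\pi$ on $W$,
with multiplicities, and put
\[ q(X)=\prod_{i=1}^d(X-z_i'). \]
The coefficients of $q$ lie in the fraction field of $\cT$.

Take $a\in V$. Evaluation at $\tau=a$ defines a point of $\cO$, so $T_\pi$ is
diagonalizable on $W/(\tau-a)W$. As in (i), on the Hensel summands of
$W\otimes K[[\tau-a]]$ we can write $T_\pi=\zeta+(\tau-a)U_a$ with
$\zeta\in K$. Embed $\Omega$ into the field of Puiseux series at $a$. Then
$z_i=\zeta_i+(\tau-a)v_i$, where the $v_i$ are the eigenvalues of $U_a$ and so
contain no negative powers. The series
\[ z_i'=v_i+(\tau-a)v_i' \]
also contains no negative powers, and it has the same constant term as $v_i$.
Thus $q$ has no pole at $a$. It follows that $q\in\cT[X]$.

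Now extend the Gauss norm of $\cT$ to $\Omega$. We claim that $|z'|\leq|z|$
for all $z\in\Omega$. This is clear on $\cT$, and hence on the completion of
its fraction field. The value group is divisible and the residue
characteristic is zero, so the completion of $\Omega$ is an unramified
extension. It has an orthonormal basis of powers of a root $\theta$ of a monic
polynomial with separable reduction. Differentiating the equation of $\theta$
gives $|\theta'|\leq 1$, and the claim follows.

Since $T_\pi/\tau$ reduces to $C$, each $z_i/\tau$ reduces to an eigenvalue
$\ell_i\in\kappa$ of $C$. Apply the claim to $z_i-\tilde\ell_i\tau$, where
$\tilde\ell_i\in V$ lifts $\ell_i$. We find that $z_i'$ also reduces to
$\ell_i$. Hence $q$ is defined over $V\lang\tau\rangle$ and reduces to
$\prod_i(X-\ell_i)$. By Hensel's lemma we have $q=\prod_\ell q_\ell$ over
$V\langle\tau\rangle$, where $q_\ell$ is monic and reduces to a power of
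$X-\ell$. For any $a\in V$, the following conditions on $i$ are therefore
equivalent: $\ell_i=\ell$; $q_\ell(z_i')=0$; the constant term of $v_i$ lies
in $V$ and has residue $\ell$.

Let $p_\ell$ be the spectral projection of $T_\pi|_W$ for the eigenvalues
$z_i$ which satisfy these conditions. By the second condition, $p_\ell$ is
defined over the fraction field of $\cT$. By the third, it is a sum of Hensel
projections of $U_a$, so it has no pole at $a$. Thus $p_\ell e'\in\cT^S$. By
the first, it is the restriction of a Hensel projection of $T_\pi/\tau$ for
the Gauss norm. Hence $p_\ell e'$ lies in $V\langle\tau\rangle^S$ and reduces
to the component of $\bar e$ in the generalized $\ell$-eigenspace of $C$.

Finally put $\tau=0$. There $U_0$ becomes the restriction of $J(\xi)$, and its
eigenvalues lie in $V$. This proves (c), and (d) follows from
\eqref{reduction}.

(iv) Let $V\supset\xi(\cO)$ be arbitrary. If (d) holds for $V_\fp$ and for
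$V/\fp$, where $\fp$ is a prime of $V$, then it holds for $V$. Any non-zero
non-unit $b\in V$ determines two adjacent primes
\[ \fp_b^-=\bigcap_kb^kV\subset\fp_b^+=\sqrt{bV}. \]
Form the finite chain which consists of $0$, of the maximal ideal, and of the
primes $\fp_b^\pm$ for those $b$ which are differences of roots of $\chi$.
Each step of the chain has rank one or satisfies the assumption of (ii). This
proves (d). Since $e$ was arbitrary, (d) holds by linearity for the spectral
components of every vector in $F\otimes V$.

Suppose that $J(\xi)$ has an eigenvalue $\mu\notin V$. Put $b=1/\mu$ and
$V'=V_{\fp_b^-}$, so that $\mu\in V'$. Apply (d) to $V'$ and to a
$\mu$-eigenvector in $F\otimes V'$ with non-zero reduction. It follows that
the residue of $\mu$ is an eigenvalue of $J$ at the specialized point. This
residue does not belong to the rank one valuation ring
$(V/\fp_b^-)_{\fp_b^+}$, contrary to (iii). This proves (c).

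(v) By Proposition~\ref{descent} we obtain a finite sum $e=\sum_\ell e_\ell$,
where $e_\ell(\xi)$ is the spectral component of $e(\xi)$ for the eigenvalues
of $J(\xi)$ which are close to $\ell$. The maps $e\mapsto e_\ell$ are the
required projections, because all the asserted identities hold at each point.
\end{proof}

\section{Equivalences of crossed products}\label{Cross}

Here we study equivalences between crossed products by groups of germs. We
first treat germs which are tangent to the identity, and then use
Proposition~\ref{split} to reduce the general case to this one.

\subsection{Weight modules}
Let a group $\Gamma$ act on a commutative unital algebra $R$ from the right,
by $f\mapsto f\circ g$. The crossed product
$\cA=R\rtimes\Gamma=\bigoplus_g gR$ has the relations $fg=g(f\circ g)$. A
{\em weight module\/} is an $(\cA\otimes_\CC K)$-module spanned by joint
eigenvectors of $R$. Its weights are points of $R$.

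For any point $\xi:R\to K$, the module $\cA(\xi)=\cA\otimes_RK$ represents the
functor which takes the $\xi$-weight space. It is therefore projective among
weight modules, and any weight module is a quotient of a sum of such modules.
The $\xi$-weight space of $\cA(\xi)$ is the group algebra $K\Gamma_\xi$ of the
stabilizer. The endomorphisms of $\cA(\xi)$ are the right multiplications by
elements of $K\Gamma_\xi$, and its submodules correspond to the left ideals of
$K\Gamma_\xi$.

Let $\cB=R'\rtimes\Lambda$ be another crossed product. We say that a Morita
equivalence $(E,E')$ between $\cA$ and $\cB$ is {\em tame\/} if $R'e$ lies in
a finitely generated right $R$-submodule for each $e\in E$, and $Re'$ lies in
a finitely generated right $R'$-submodule for each $e'\in E'$.

\begin{prop}\label{weight}
A tame equivalence induces an equivalence between the categories of weight
modules. In particular, the algebra $R'$ acts diagonalizably on $E(\xi)$ for
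any point $\xi$ of $R$.
\end{prop}

\begin{proof}
Since $K\supset\CC$, the algebra $K\Gamma_\xi$ has zero Jacobson
radical~\cite{Ami59}. The maximal submodules of $\cA(\xi)$ therefore have zero
intersection, and the same is true for $E(\xi)=E\otimes_\cA\cA(\xi)$. By
tameness, $E(\xi)$ is a union of $R'$-invariant subspaces of finite dimension.
Any simple quotient of $E(\xi)$ thus contains a joint eigenvector of $R'$, and
is spanned by its translates. Each of our invariant subspaces embeds into a
finite sum of simple quotients, so $E(\xi)$ is a weight module. Hence
$E\otimes_\cA-$ preserves weight modules, and by symmetry so does its inverse.
\end{proof}

\subsection{Germs tangent to the identity}
In the rest of this section we take $\cO=\cO_n$ and $\cO'=\cO_{n'}$, with
maximal ideals $\fm$ and $\fm'$. Let $\Gamma$ and $\Lambda$ be groups of germs
of diffeomorphisms of $(\RR^n,0)$ and of $(\RR^{n'},0)$. We assume that each
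element $g\neq 1$ of these groups has a representative whose fixed points are
nowhere dense. Then the germ $\delta_g$ of $|g(x)-x|^2$ is not a zero divisor.
Let $(E,E')$ be a tame equivalence between
\[ \cA=\cO\rtimes\Gamma\qquad\text{and}\qquad\cB=\cO'\rtimes\Lambda. \]
The right $\cO$-module $E$ is projective, hence free, and we choose a basis.

If $\sum gf_g\in\cA$ commutes with $\cO$, then $\delta_gf_g=0$ for all $g$.
Thus $\cO$ is its own centralizer in $\cA$, and the same holds for $\cO'$ in
$\cB=\End_\cA(E)$. It follows that $E$ is indecomposable as an
$\cO'$-$\cA$-bimodule and as a $\cB$-$\cO$-bimodule.

We call $e\in E$ a {\em Dirac generator\/} if $\cO'e\subset e\cO$ and the
elements $\lambda e$, $\lambda\in\Lambda$, form a basis of the right
$\cO$-module $E$.

\begin{prop}\label{tangent}
If all elements of $\Gamma$ and $\Lambda$ are tangent to the identity, then
$E$ has a Dirac generator.
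\end{prop}

\begin{proof}
By Thurston's stability theorem~\cite{Thu74}, each non-trivial finitely
generated subgroup of $\Gamma$ or $\Lambda$ maps onto $\ZZ$. By Higman's
theorem~\cite{Hig40}, the group algebras of $\Gamma$ and $\Lambda$ over any
field then have no zero divisors, and their units are multiples of group
elements.

(i) Call a point $\xi$ of $\cO$ {\em good\/} if $E(\xi)$ is generated by one
weight vector. Then $E(\xi)$ is a quotient of some $\cB(\eta)$. It is a
non-zero projective weight module, and $\cB(\eta)$ is indecomposable, so
$E(\xi)\cong\cB(\eta)$. In particular, $E(\xi)$ is a free $K\Lambda$-module of
rank one. The lines spanned by its free generators will be called {\em Dirac
lines}. By the description of the units, these are the lines
$\lambda\otimes K\subset\cB(\eta)$. They are $\cO'$-invariant, the group
$\Lambda$ permutes them freely and transitively, and $E(\xi)$ is their direct
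sum.

Call $\xi$ {\em generic\/} if $\xi(\delta_g)\neq 0$ for all $g\neq 1$ in
$\Gamma$. Minimal primes consist of zero divisors, so the points with minimal
kernels and their ultraproducts are generic. For a generic point we have
$\Gamma_\xi=1$, so $\cA(\xi)$ and $E(\xi)$ are simple with endomorphism
algebra $K$. Such a point is therefore good, with $\Lambda_\eta=1$, and its
Dirac lines are the weight spaces.

(ii) Let $\xi$ be good and let $V\supset\xi(\cO)$ be a valuation ring. By
tameness we have $\eta(\cO')\subset V$. The left $\cB$-module $E$ is finitely
generated. We can therefore rescale the isomorphism $E(\xi)\cong\cB(\eta)$ so
that it restricts to an inclusion
\[ E\otimes_\cO V\subset\cB\otimes_{\cO'}V=V\Lambda \]
whose reduction $j:E(\bar\xi)\to\cB(\bar\eta)$ is non-zero.

The map $j$ is injective. Indeed, it corresponds to a non-zero map from
$\cA(\bar\xi)$ to the projective weight module $E'(\bar\eta)$. Some
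composition
\[ \cA(\bar\xi)\to E'(\bar\eta)\to\cA(\xi') \]
is then non-zero. This implies that $\xi'$ lies in the orbit of $\bar\xi$, and
the composition is right multiplication by a non-zero element of the domain
$\kappa\Gamma$.

If some $w\in V\Lambda$ did not belong to the free module $E\otimes V$, then
$cw$ would be an element of $E\otimes V$ with non-zero reduction for some
non-unit $c\in V$. This reduction would lie in the kernel of $j$. Hence
$E\otimes V=V\Lambda$. Thus $\bar\xi$ is good, and the decomposition into
Dirac lines at $\xi$ is defined over $V$ and reduces to the one at $\bar\xi$.

(iii) By (i) and (ii), any point becomes good over a larger field. Since
$E(\xi)$ is a finitely generated weight module, the Nullstellensatz shows that
$\xi$ itself is good.

For $w\in E$ write $w(\xi)=\sum_lw_l(\xi)$ for the decomposition along the
Dirac lines $l$. Choose $S$ with $\cO'w\subset\cO^S$. Then
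\begin{equation}\label{bounded}
w_l(\xi)\in K^S\qquad\text{for all $\xi$ and $l$}.
\end{equation}
At generic points this holds because the lines have distinct weights, and at
the other points it follows by specialization.

(iv) Choose $w\in E$ such that $w(0)$ spans a Dirac line, and an $\cO$-linear
map $\varphi:E\to\cO$ with $\varphi(w)=1$. Define
\[ m_\xi(\mu)=\sum_{l\,;\,\varphi(w_l(\xi))=\mu}w_l(\xi). \]
By \eqref{bounded} these are measures with values in $K^S$. They satisfy (a),
and (ii) gives (c) and (d). In the situation of (b), the non-zero
ultraproducts of the components $w_l(\xi_i)$ are linearly independent weight
vectors at a generic point. They lie on distinct Dirac lines, which proves
(b). Let $e\in E$ be the element given by Proposition~\ref{descent} for
$\ell=1$.

Any point $\xi$ has a specialization with kernel $\fm$. Exactly one component
$w_l(\xi)$ has a non-zero reduction there. For this component
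$\varphi(w_l(\xi))$ is close to $1$, and for the others it is close to $0$.
Thus $e(\xi)$ spans a Dirac line for every $\xi$. The germ $\varphi(e)$ is
invertible, and the equality $fe=e\,\varphi(fe)/\varphi(e)$ holds for each
$f\in\cO'$ because it holds at each point.

(v) The vectors $\lambda e(0)$ are independent, so any finitely many of the
elements $\lambda e$ form a basis of a direct summand of $E$. Take any
$w\in E$, with $S$ as in (iii). If $w(\xi)$ has a non-zero component along
$\lambda e(\xi)$, then $\lambda e(\xi)\in K^S$ by \eqref{bounded}. Since
$\ker\xi\subset\fm$, this gives $\lambda e(0)\in\CC^S$, which is possible only
for finitely many $\lambda$. The element $w$ belongs to the corresponding
direct summand at each point, and therefore belongs to this summand.
\end{proof}

\subsection{General groups of germs}

\begin{prop}\label{local}
For any tame equivalence $(E,E')$ as above we have $n=n'$ and $\fm'E=E\fm$,
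and $E$ has a Dirac generator.
\end{prop}

\begin{proof}
(i) Proposition~\ref{weight}, applied at the origin, gives
$\fm'E\subset E\fm$ and $\fm E'\subset E'\fm'$. Hence
$E\fm=E\fm E'E\subset EE'\fm'E=\fm'E$. Thus the first inclusion is an
equality, and by symmetry so is the second.

The associated graded bimodules therefore give a Morita equivalence between
$\CC[x]\rtimes\Gamma$ and $\CC[y]\rtimes\Lambda$, where $x_k$ and $y_j$ are
the coordinates on $\RR^n$ and $\RR^{n'}$. This equivalence is tame. Indeed,
if $\cO'e\subset\cO^S$, then each monomial in $y$ maps $e(0)$ into $\CC[x]^S$.
Let $Y_j$ denote the action of $y_j$ on $E$. At the $k$-th basis vector of
$\CC^n$, the graded bimodule has the value $E(0)$, on which $y_j$ acts as
$(\partial_kY_j)(0)$. These operators are thus diagonalizable, by
Proposition~\ref{weight}.

(ii) Apply Proposition~\ref{split} to each $Y_j$ and each $\partial_k$. The
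resulting projections commute with $\cO'$, and hence with each other. We
obtain a decomposition of $\cO'$-$\cO$-bimodules
\[ E=\bigoplus_\alpha E_\alpha, \]
indexed by linear maps $\alpha:\CC^n\to\CC^{n'}$, such that
$fe\equiv e\,(d_0f\circ\alpha)$ modulo $E\fm^2$ for all $f\in\fm'$ and
$e\in E_\alpha$. If $E_\alpha\neq 0$, the equality $\fm'E_\alpha=E_\alpha\fm$
shows that $\alpha$ is injective. By symmetry we have $n=n'$, so $\alpha$ is
invertible.

For $\lambda\in\Lambda$ and $g\in\Gamma$, the module $\lambda E_\alpha g$ is a
bimodule summand of $E$. It is therefore the sum of its intersections with the
modules $E_\beta$. These intersections are free over $\cO$, and their values
at $0$ vanish unless $\beta=d_0\lambda\,\alpha\,d_0g$. Hence
\[ \lambda E_\alpha g=E_{d_0\lambda\,\alpha\,d_0g}. \]

(iii) Grade $\cA$ and $\cB$ by the group $\mathrm{GL}_n(\CC)$, using the
derivatives of the germs. Then $E$ is a graded bimodule. So is
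$E'=\Hom_\cA(E,\cA)$, because $E$ is finitely generated, and both products
respect the gradings. Fix $\alpha$ with $E_\alpha\neq 0$. The
indecomposability of $E$ gives
\[ E=\bigoplus_{\lambda\in\Lambda/\Lambda_1}\lambda E_\alpha
    =\bigoplus_{g\in\Gamma_1\backslash\Gamma}E_\alpha g, \]
where $\Gamma_1$ and $\Lambda_1$ consist of the germs tangent to the identity.

Write $1=\sum e_i'e_i\in\cA$, where $e_i$ and $e_i'$ are homogeneous of
mutually inverse degrees. Replacing them by $\lambda_ie_i$ and
$e_i'\lambda_i^{-1}$, we may assume that $e_i\in E_\alpha$. Thus
$E'_{\alpha^{-1}}E_\alpha=\cO\rtimes\Gamma_1$, and similarly
$E_\alpha E'_{\alpha^{-1}}=\cO'\rtimes\Lambda_1$. The pair
$(E_\alpha,E'_{\alpha^{-1}})$ is therefore a tame equivalence between these
two algebras. By Proposition~\ref{tangent} it has a Dirac generator, which is
also a Dirac generator of $E$.
\end{proof}

\section{Reconstruction of the groupoid}\label{Rec}

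Let $\GG$ and $\HH$ be effective \'etale Lie groupoids over $M$ and $N$, and
let $(P,Q)$ be a Morita equivalence between $A=\Cc(\GG)$ and $B=\Cc(\HH)$.

For $x\in M$, denote by $\fn_x\subset\Ci(M)$ the ideal of functions which
vanish near $x$, and put $\cO_x=\Ci(M)/\fn_x$. An element $p\in P$ has a
{\em germ\/} $p_x$ in $P_x=P/P\fn_x$ and a {\em value\/} $p(x)$ in
$P_x\otimes_{\cO_x}\CC$. The module $A_x$ is free over $\cO_x$, with the
source fiber $\src^{-1}(x)$ as a basis.

Given $p\in P$, choose $h\in\Cc(N)$ with $hp=p$ and write
$h=\sum_{i=1}^kp_iq_i$. The maps
\begin{equation}\label{dual}
\iota:P\to A^k,\quad w\mapsto(q_iw)_i,\qquad
\sigma:A^k\to P,\quad (a_i)_i\mapsto\sum_ip_ia_i,
\end{equation}
satisfy $\sigma\iota(w)=w$ for all $w$ in the $\Ci(N)$-$\Ci(M)$-bimodule
generated by $p$. On the image of this bimodule in $A^k$, a function
$f\in\Ci(N)$ acts by the matrix $(q_ifp_j)$.

\subsection{Equivalence bimodules as families of distributions}
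Although no continuity is assumed, the next proposition and \eqref{hadamard}
show that the functionals $f\mapsto(qfp)(g)$, $g\in\GG$, form a smooth family
of distributions with finite support on $N$. The proof uses Amitsur's
resolvent argument~\cite{Ami56}.

\begin{prop}\label{support}
For any $p\in P$, the set $\Ci(N)p$ is contained in a finitely generated right
$\Ci(M)$-submodule of $P$.
\end{prop}

\begin{proof}
Call a subset {\em bounded\/} if it lies in a finitely generated right
$\Ci(M)$-submodule. By a partition of unity, a subset of $A$ is bounded if,
and only if, its elements are supported in a common compact set.

Let $f\in\Ci(N)$ be real. Since $\GG$ is $\sigma$-compact, there is a compact
set $C$ which supports $\iota((f-c)^{-1}p)$ for infinitely many non-real
numbers $c$. For any $x\in M$ the set $C\cap\src^{-1}(x)$ is finite, so the
corresponding vectors $(f-c)^{-1}p(x)$ are linearly dependent. Hence a
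non-zero polynomial in $f$, with real roots, annihilates $p(x)$. By partial
fractions, these vectors then span $\CC[f]p(x)$. It follows that $C$ supports
$\iota(f^lp)$ for all $l$, so $\CC[f]p$ is bounded.

Apply this to $u_1$, then to $u_2$ and the generators of a submodule which
contains $\CC[u_1]p$, and so on. We find that $\CC[u]p$ is bounded. By
\eqref{hadamard} we have $\Ci(N)p(x)=\CC[u]p(x)$ for every $x$. Thus
$\iota(\Ci(N)p)$ is supported in a compact set, and $\Ci(N)p$ is bounded.
\end{proof}

\subsection{Localization}
For $x\in M$ and $y\in N$ put
\[ P_{y,x}=\{w\in P_x\,;\,\fn_yw=0\}, \]
and define $Q_{x,y}$, $A_{x',x}$ and $B_{y',y}$ in the same way. The products
of the Morita equivalence induce associative products between these spaces,
such as $Q_{x',y}\times P_{y,x}\to A_{x',x}$. The module $A_{x',x}$ is freely
generated by the arrows from $x$ to $x'$. In particular, $A_{x,x}$ is the
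crossed product of $\cO_x$ by the isotropy group at $x$. By
Subsection~\ref{groupoids}, this group satisfies the assumption of
Section~\ref{Cross}.

\begin{prop}\label{localize}
We have $P_x=\bigoplus_yP_{y,x}$ for any $x\in M$. The relation
$P_{y,x}\neq 0$ defines a bijection between the orbits of $\GG$ and the orbits
of $\HH$. If $P_{y,x}\neq 0$, then $(P_{y,x},Q_{x,y})$ is a tame equivalence
between $A_{x,x}$ and $B_{y,y}$.
\end{prop}

\begin{proof}
Take $p\in P$, and let $R$ be the image of $\Ci(N)\otimes\cO_x$ in the
endomorphisms of the bimodule generated by $p_x$. By \eqref{dual},
Proposition~\ref{support} and Subsection~\ref{locfin}, the algebra $R$ is
integral over $\cO_x$. Its maximal ideals therefore give characters of
$\Ci(N)$, that is, points of $N$. There are only finitely many such points,
because each $u_j$ satisfies a monic equation. If $f$ vanishes near them, then
$ff'=0$ for some function $f'$ which equals $1$ at these points. As $f'$ is
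invertible in $R$, we get $fp_x=0$. A partition of unity now gives the first
assertion. The same argument applies to $Q$.

The ideal $I_y=Q_{x,y}P_{y,x}$ of $A_{x,x}$ depends only on the orbit of $y$.
These ideals span $A_{x,x}$, because $QP=A$. If $y$ and $y'$ lie in different
orbits, then $B_{y',y}=0$ and $I_{y'}I_y=0$. Since $A_{x,x}$ has no
non-trivial central idempotents, there is exactly one orbit for which
$I_y=A_{x,x}$. For $y'$ outside this orbit we have
\[ P_{y',x}=P_{y',x}I_y\subset B_{y',y}P_{y,x}=0, \]
and similarly $Q_{x,y'}=0$. Exchanging the roles of $A$ and $B$, we obtain the
bijection of orbits and the equality $P_{y,x}Q_{x,y}=B_{y,y}$. Tameness
follows from Proposition~\ref{support}, applied to $P$ and to $Q$.
\end{proof}

\subsection{The rigidity theorems}

\begin{theo}\label{main}
Let $\GG$ and $\HH$ be Hausdorff effective \'etale Lie groupoids.

(i) For any Morita equivalence $(P,Q)$ between the algebras $\Cc(\GG)$ and
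$\Cc(\HH)$ there exist a Morita equivalence $Z$ between $\GG$ and $\HH$, an
equivariant line bundle $\cL$ over $Z$ and an isomorphism of bimodules
\[ P\cong\Cc(Z,\cL). \]

(ii) The groupoids $\GG$ and $\HH$ are Morita equivalent if, and only if, the
algebras $\Cc(\GG)$ and $\Cc(\HH)$ are Morita equivalent.
\end{theo}

\begin{proof}
Part (ii) follows from (i) and from~\cite{Mrc99}. To prove (i), we define for
any germ $\psi$ at $x$ of a smooth map $M\to N$ the module
\[ P_\psi=\{w\in P_x\,;\,fw=w(f\circ\psi)\text{ for all }f\in\Ci(N)\}. \]
Let $Z$ be the set of germs $\psi$ for which $P_\psi$ contains an element with
non-zero value.

Suppose that $P_{y,x}\neq 0$. By Propositions~\ref{local} and~\ref{localize}
there is $p\in P$ such that $p_x$ is a Dirac generator of $P_{y,x}$. Near $x$
we then have $u_jp=p\phi_j$ for some smooth functions $\phi_j$. By
\eqref{dual}, the value $p(x')$ is non-zero for all $x'$ near $x$. It follows
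from Subsection~\ref{algebras} that $\phi=(\phi_1,\ldots,\phi_m)$ maps a
neighbourhood of $x$ into $N$, and that $fp(x')=f(\phi(x'))p(x')$ there.
Using \eqref{dual} again, we obtain
\begin{equation}\label{open}
p_{x'}\in P_{\phi_{x'}}\qquad\text{for all $x'$ near $x$},
\end{equation}
where $\phi_{x'}$ is the germ of $\phi$. The equalities $\fm'E=E\fm$ and
$n=n'$ of Proposition~\ref{local} show that $\phi_x$ is a germ of a
diffeomorphism $(M,x)\to(N,y)$.

The elements $hp_x\in P_{h\phi_x}$, where $h$ runs over the arrows of $\HH$
with source $y$, form a basis of $P_x$. An element of $P_\psi$ with non-zero
value has an invertible coefficient in this basis, so $\psi=h\phi_x$ for some
$h$. Thus the germs $h\phi_x$ are precisely the elements of $Z$ with source
$x$. Any two of them agree only on a nowhere dense set. Hence
$P_{h\phi_x}=hp_x\cO_x$ and
\begin{equation}\label{sum}
P_x=\bigoplus_{\psi\in Z,\ \src(\psi)=x}P_\psi .
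\end{equation}

By \eqref{open}, the set $Z$ is open in the sheaf of germs of diffeomorphisms
from $M$ to $N$. Its source and target maps are surjective by
Proposition~\ref{localize}. It is invariant under composition with arrows of
both groupoids, because $hP_\psi g=P_{h\psi g}$. We have seen that $\HH$ acts
freely and transitively on the source fibers. In particular, $Z$ is Hausdorff
and second countable.

The action of $\GG$ is free because $\GG$ is effective. Two elements of $Z$
with the same target $y$ have their sources in the same orbit. Moreover, the
isotropy group at $x$ acts transitively on the elements of $Z$ with source $x$
and target $y$. This follows from \eqref{sum}, since $P_{y,x}$ is
indecomposable as an $\cO_y$-$A_{x,x}$-bimodule. Thus $Z$ is a Morita
equivalence.

By \eqref{open}, the modules $P_\psi$ are the stalks of the sheaf of sections
of a line bundle $\cL$ over $Z$. Multiplication by arrows makes $\cL$
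equivariant. Any identity in $P_x$ holds on a neighbourhood of $x$, so
\eqref{sum} defines a bimodule map $P\to\Cc(Z,\cL)$. This map is bijective on
the germs at each point of $M$. By a partition of unity it is an isomorphism.
\end{proof}

For a foliation $\cF$ we use a positive leafwise density to define the
convolution algebra of its holonomy groupoid $\Hol(\cF)$. This algebra does
not have local units, but it contains a canonical ideal through which
Theorem~\ref{main} can be applied.

\begin{theo}\label{foliation}
Let $\cF$ and $\cF'$ be foliations with Hausdorff holonomy groupoids. If the
algebras $\Cc(\Hol(\cF))$ and $\Cc(\Hol(\cF'))$ are isomorphic, then the
holonomy groupoids of $\cF$ and $\cF'$ are Morita equivalent.
\end{theo}

\begin{proof}
Choose a countable cover by foliation charts $U_i\cong T_i\times\RR^d$, and
let $T$ be the disjoint union of the transversals $T_i$. The pull-back $\GG$
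of $\Hol(\cF)$ to $T$ is an effective \'etale Lie groupoid, Morita equivalent
to $\Hol(\cF)$. Put $A=\Cc(\GG)$ and $D=\Cc(\Hol(\cF))$. Let $P$ and $Q$
consist of the compactly supported smooth functions on the arrows with source,
respectively target, in $T$. Convolution gives products $P\times Q\to D$ and
$Q\times P\to A$. Any $f\in\Cc(T_i)$ is a product $qp$ of functions supported
in the chart $U_i$, so $QP=A$.

We claim that the ideal $I=PQ$ of $D$ is generated by the elements $a\in D$
which satisfy $a\in Da$. First, $I$ is spanned by the products $p'fq'$ with
$f\in\Cc(T_i)$. Choose $p$ and $q$ with $(qp)f=f$, and put $a=pfq'$. Then
$(pq)a=a$ and $p'fq'=(p'q)a$.

Conversely, suppose that $a=ba$. Multiplying $a$ on the right by a partition
of unity, we may assume that it is supported in
$\src^{-1}(U_i)\cong\src^{-1}(T_i)\times\RR^d$. The equation becomes
\[ a(g,z)=\int k(g,g')\,a(g',z)\,dg'. \]
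The integral is taken along the fibers of $\src^{-1}(T_i)\to T_i$, and $k$ is
obtained from $b(gg'^{-1})$ by a compactly supported cutoff. By uniform
approximation we can write $k(g,g')=\sum_j v_j(g)w_j(g')+k_1(g,g')$, where the
sum is finite, all the functions are smooth with compact support, and $k_1$
acts with norm less than $1$ on bounded continuous functions.

The functions $p_j=(1-k_1)^{-1}v_j=v_j+k_1p_j$ have compact support. They are
also smooth. Indeed, locally over $T_i$ the submersion is a product near any
compact set, and $1-k_1$ is then a smooth family of invertible operators on a
fixed Banach space. With $q_j=\int w_j(g')a(g',\cdot)\,dg'\in Q$ we obtain
$a=\sum_jp_jq_j\in I$. This proves the claim.

Now identify $D$ with the algebra $D'$ of $\cF'$, and use primes for the
corresponding objects. By the claim we have $PQ=P'Q'$. The bimodules
$Q'\otimes_DP$ and $Q\otimes_DP'$ then form a Morita equivalence between $A$
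and $A'$, since $QP'Q'P=QPQP=A$ and likewise $Q'PQP'=A'$. It remains to apply
Theorem~\ref{main}.
\end{proof}

\begin{ex} \rm
(1) Let countable groups $\Gamma$ and $\Lambda$ act smoothly and topologically
freely on simply connected manifolds $M$ and $N$. If $Z$ is a Morita
equivalence between the action groupoids, then $Z\to M$ and $Z\to N$ are
trivial coverings. A component of $Z$ is thus the graph of a diffeomorphism
$\phi$ with $\phi\Gamma\phi^{-1}=\Lambda$. The algebraic crossed products
$\Cc(M)\rtimes\Gamma$ and $\Cc(N)\rtimes\Lambda$ are therefore Morita
equivalent exactly when the two groups of diffeomorphisms are smoothly
conjugate. In particular, a minimal diffeomorphism of a sphere $S^{2k+1}$,
$k\geq 1$, is determined by its algebraic crossed product up to inversion and
smooth conjugacy.

(2) Effectiveness cannot be omitted. The groups $\ZZ/4$ and
$\ZZ/2\times\ZZ/2$, viewed as groupoids over a point, have isomorphic
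convolution algebras.

(3) The analogue of Theorem~\ref{main} for continuous functions is false. Let
$\Gamma$ be either of the groups in (2), acting on the one-point
compactification $X$ of $\mathbb{N}\times\Gamma$. In both cases the action
groupoid is Hausdorff and effective, and $C(X)\rtimes\Gamma$ is isomorphic to
the algebra of sequences of $4\times 4$ matrices which converge to a diagonal
matrix. The two groupoids are not Morita equivalent, because their isotropy
groups at infinity are different.
\end{ex}

\end{document}
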